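# A short proof that the canonical metric on $\mathrm{SL}_{n+1}(\mathbb C)$ is unstable under the positive Hermitian curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanfield proved that for $n\ge2$ there are left-invariant metrics on $\mathrm{SL}_{n+1}(\mathbb C)$, arbitrarily close to the canonical one, whose rescaled positive Hermitian curvature flow subconverges to a space locally isometric to a shrinking soliton on $\mathrm{SL}_n(\mathbb C)\ltimes \mathrm H_{2n+1}(\mathbb C)$. We give a short, elementary proof. One monotonicity argument gives all the asymptotics, and explicit holomorphic embeddings replace the compactness theory. As a result, no subsequences are needed, and the limit is the soliton itself.

## 1. Introduction

Ustinovskiy's positive Hermitian curvature flow [U1, U2] is
$$\partial_tg=-\Theta(g),\qquad \Theta_{i\bar j}=g^{k\bar l}\Omega_{k\bar l i\bar j}+\tfrac12 g^{k\bar l}g^{r\bar s}\,\mathcal T_{kr\bar j}\mathcal T_{\bar l\bar s i},$$
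where $\Omega$ and $\mathcal T$ are the curvature and torsion of the Chern connection.

For a left-invariant Hermitian metric $g$ on a complex Lie group, a left-invariant unitary frame $(Z_a)$ is holomorphic, hence parallel. So $\Omega=0$ and $\mathcal T=-[\cdot,\cdot]$. Viewing $g$ as a Hermitian inner product on the Lie algebra, we obtain the formula used in [U2] and [S]:
$$\Theta(g)=g(P_g\,\cdot,\cdot),\qquad P_gX=\tfrac12\sum_{a,b}g\big(X,[Z_a,Z_b]\big)\,[Z_a,Z_b].\tag{1}$$
In particular, $\Theta(cg)=\Theta(g)$ and $P_{cg}=c^{-1}P_g$ for $c>0$. A *shrinking soliton* is a metric that evolves by a decreasing scale factor and pull-back by biholomorphisms.

### Previous results

On a simple complex Lie group, the Killing form of a maximal compact subgroup defines a left-invariant metric $g_{\rm can}$. Ustinovskiy [U2] showed that it evolves by scaling. He conjectured that every invariant solution converges to it after rescaling, up to an inner automorphism. Stanfield disproved this. Write $\mathrm H_{2n+1}(\mathbb C)$ for the complex Heisenberg group.

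**Theorem** (Stanfield [S, Theorem 1.3]). *Let $n\geq 2$. On $\mathrm{SL}_{n+1}(\mathbb C)$ there are left-invariant solutions $(g_t)_{0\le t<T}$, with $g_0$ arbitrarily $C^\infty$-close to $g_{\rm can}$, such that $(T-t)^{-1}g_t$ converges in the Cheeger–Gromov sense to a Hermitian manifold locally isometric to a shrinking soliton on $\mathrm{SL}_n(\mathbb C)\ltimes\mathrm H_{2n+1}(\mathbb C)$.*

Convergence here means that every sequence of times tending to $T$ has a subsequence along which the metrics converge smoothly, after pull-back by base-point preserving holomorphic embeddings of an exhaustion of the limit.

The proof in [S] is the only one I know. It first reduces the flow to an ODE for three functions $x,y,z$. It analyses this ODE by a blow-up comparison, a Poincaré–Bendixson argument, a growth estimate for $x$, and a further comparison argument for $z^2/(xy)$. It then passes from convergence of Lie brackets to convergence of manifolds by a result of Lauret [L, Corollary 6.20], which rests on an injectivity radius bound and the Cheeger–Gromov compactness theorem.

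### What is new

We prove the following statement, which contains Stanfield's.

**Theorem 1.** *Let $n\ge2$, $G=\mathrm{SL}_{n+1}(\mathbb C)$ and $\bar G=\mathrm{SL}_n(\mathbb C)\ltimes\mathrm H_{2n+1}(\mathbb C)$. There is a left-invariant shrinking soliton $\bar g$ on $\bar G$ with the following property. Arbitrarily $C^\infty$-close to $g_{\rm can}$ there is a left-invariant metric on $G$ whose maximal left-invariant solution $(g_t)_{0\le t<T}$ has $T<\infty$ and satisfies*
$$(T-t)^{-1}\varphi_t^*g_t\longrightarrow\bar g\qquad(t\to T)$$
*smoothly on compact subsets of $\bar G$. Here $\varphi_t\colon U_t\to G$ is a biholomorphism onto an open set, $\varphi_t(e)=e$, and the open sets $U_t$ increase to $\bar G$.*

The proof has three steps.

1. The ODE is read off from the Killing form, with no computation of brackets of root vectors (§2).
2. In the coordinates $p=y/x$ and $q=z^2/(xy)$, a solution starting between the two nullclines stays between them and is monotone. This replaces the separate asymptotic arguments above (§3).
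3. The maps $\varphi_t$ are written down, and convergence follows from the formula for the derivative of $\exp$. This replaces Lauret's theorem and the compactness theory behind it (§4).

Only textbook facts about Lie groups and ODEs are used. In §5 we add a short verification of the second theorem of [S], which is independent of the rest.

The family of metrics, the ODE, the ratio $q$ and its limit, the upper boundary of the trapping region, and the limiting soliton all appear in [S]. Everything we need about them is proved below. Working with the inverse metric follows [U2]. The maps $\varphi_t$ are modelled on the classical contractions of Lie groups [IW, DR, R].

### A soliton criterion

We use the following standard observation. Suppose that the group is simply connected and
$$P_g=\mathrm{Id}+D+D^*\quad\text{for a derivation }D\text{ of the complex Lie algebra},\tag{2}$$
where $D^*$ is the $g$-adjoint. Let $\psi_\tau$ be the holomorphic automorphism with differential $e^{\log(1-\tau)D}$. Then
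$$\partial_\tau\big((1-\tau)\psi_\tau^*g\big)=-\psi_\tau^*\Theta(g)=-\Theta\big((1-\tau)\psi_\tau^*g\big),$$
so $g$ is a shrinking soliton.

## 2. The ODE

On $\mathfrak g=\mathfrak{sl}_{n+1}(\mathbb C)$ put $\langle X,Y\rangle=\operatorname{tr}(XY^*)$. Up to an inner automorphism, $g_{\rm can}$ is a positive multiple of $\langle\cdot,\cdot\rangle$. If $g_t$ is a solution, then so is $cg_{t/c}$, and it has the same family of rescaled metrics. We may therefore assume that $g_{\rm can}=\langle\cdot,\cdot\rangle$.

Split $\mathfrak g$ orthogonally into
$$\mathfrak g_0=\begin{pmatrix}\mathfrak{sl}_n(\mathbb C)&0\\0&0\end{pmatrix},\qquad 
\mathfrak g_1=\left\{\begin{pmatrix}0&u\\v&0\end{pmatrix}\right\},\qquad 
\mathfrak g_2=\mathbb CH,$$
where $u$ is a column, $v$ is a row, and $H=\operatorname{diag}(-\frac1n,\dots,-\frac1n,1)$. Then
$$[\mathfrak g_0,\mathfrak g_0]\subset\mathfrak g_0,\quad [\mathfrak g_0+\mathfrak g_2,\mathfrak g_1]\subset\mathfrak g_1,\quad[\mathfrak g_1,\mathfrak g_1]\subset\mathfrak g_0+\mathfrak g_2,\quad[\mathfrak g_0+\mathfrak g_2,\mathfrak g_2]=0.\tag{3}$$
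Let $\pi_k$ be the orthogonal projection onto $\mathfrak g_k$, and consider the metrics
$$g=\langle h^{-1}\cdot,\cdot\rangle,\qquad h=x\pi_0+z\pi_1+y\pi_2,\qquad x,y,z>0.$$

Choose $\langle\cdot,\cdot\rangle$-unitary bases $\mathcal E_k$ of $\mathfrak g_k$, taking the matrix units for $\mathcal E_1$ and $\mathcal E_2=\{H/|H|\}$. Put
$$B_{ij}=\sum_{E\in\mathcal E_i,\ F\in\mathcal E_j}\big\langle\,\cdot\,,[E,F]\big\rangle\,[E,F].$$
The vectors $h^{1/2}E$ form a $g$-unitary basis. Hence by (1) and (3),
$$P_gh=\tfrac12x^2B_{00}+\tfrac12z^2B_{11}+xzB_{01}+yzB_{21}.\tag{4}$$

To find these four operators, we use that every unitary basis $(E_a)$ of $\mathfrak{sl}_m(\mathbb C)$ satisfies
$$\tfrac12\sum_{a,b}\big\langle\,\cdot\,,[E_a,E_b]\big\rangle[E_a,E_b]=m\,\mathrm{Id}.\tag{5}$$
Indeed, $(\operatorname{ad}X)^*=\operatorname{ad}(X^*)$ and the Killing form is $2m\operatorname{tr}(XY)$, so
$$\sum_{a,b}|\langle X,[E_a,E_b]\rangle|^2=\sum_a|[E_a^*,X]|^2=\operatorname{tr}\big(\operatorname{ad}(X^*)\operatorname{ad}X\big)=2m|X|^2.$$

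Taking $m=n$ gives $\frac12B_{00}=n\pi_0$. Since $[H/|H|,F]=\pm\sqrt{(n+1)/n}\,F$ for $F\in\mathcal E_1$, we have $B_{21}=\frac{n+1}n\pi_1$. Subtracting these two identities from (5) with $m=n+1$ leaves
$$\tfrac12B_{11}+B_{01}=\pi_0+\tfrac{n^2-1}{n}\pi_1+(n+1)\pi_2.$$
By (3), $B_{11}$ takes values in $\mathfrak g_0+\mathfrak g_2$ and $B_{01}$ takes values in $\mathfrak g_1$. Therefore
$$\tfrac12B_{11}=\pi_0+(n+1)\pi_2,\qquad B_{01}=\tfrac{n^2-1}n\pi_1.$$

Since $\partial_tg=-g(\dot hh^{-1}\cdot,\cdot)$, the flow equation is $\dot h=P_gh$. By (4) it reads
$$\dot x=nx^2+z^2,\qquad \dot z=\tfrac{n+1}{n}\,z\big((n-1)x+y\big),\qquad \dot y=(n+1)z^2.\tag{6}$$

## 3. Monotone solutions

Put
$$p=\frac yx,\qquad q=\frac{z^2}{xy},\qquad q_*=\frac{n^2-2}{n(n+1)}.$$
Note that $q_*>0$ because $n\ge2$.

**Lemma 2.** *There are positive solutions of (6), starting arbitrarily close to $(1,1,1)$, whose maximal time $T$ is finite and for which*
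$$p\searrow0,\qquad q\searrow q_*,\qquad (T-t)\,x\to \tfrac1n\qquad\text{as }t\to T.$$

*Proof.* Let a prime denote $d/ds$, where $ds=x\,dt$. Then (6) becomes
$$(\log x)'=n+pq,\qquad(\log z)'=\tfrac{n+1}n(n-1+p),\qquad(\log y)'=(n+1)q.\tag{7}$$
Hence
$$p'=p\,(n+1-p)\big(q-f_+(p)\big),\qquad q'=q\,(n+1+p)\big(f_-(p)-q\big),\tag{8}$$
where
$$f_+(p)=\frac n{n+1-p},\qquad f_-(p)=\frac{n^2-2+2(n+1)p}{n(n+1+p)}.$$
We have $f_-(0)=q_*$ and $f_\pm(1)=1$. For $0\le p<1$,
$$\frac{df_-}{dp}=\frac{(n+2)^2}{n(n+1+p)^2}>0,\qquad f_+-f_-=\frac{2(n+1)(1-p)^2}{n\big((n+1)^2-p^2\big)}>0.$$
So the bounded region
$$R=\{\,0<p<1,\quad f_-(p)<q<f_+(p)\,\}$$
contains points arbitrarily close to $(1,1)$. In $R$ we have $q>q_*$, $p'<0$ and $q'<0$.

A solution of (8) starting in $R$ never reaches $\partial R$. It cannot reach $p=1$, because $p$ decreases, nor the invariant line $p=0$. Along the two remaining boundary arcs the vector field points strictly inwards:

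- On $q=f_+(p)$ we have $p'=0>q'$, so $f_+(p)-q$ has positive derivative.
- On $q=f_-(p)$ we have $q'=0>p'$, so $q-f_-(p)$ has positive derivative.

The solution therefore exists for all $s\ge0$ and decreases in both coordinates to an equilibrium $(p_\infty,q_\infty)$ with $0\le p_\infty<1$ and $q_\infty>0$. The second equation of (8) gives $q_\infty=f_-(p_\infty)<f_+(p_\infty)$. The first then gives $p_\infty=0$, and so $q_\infty=q_*$.

Now define $x$ by the first equation of (7) with $x(0)=1$, and put $y=px$, $z=x\sqrt{pq}$ and $t=\int_0^s x^{-1}$. This is a solution of (6), and it starts near $(1,1,1)$ if $(p,q)$ starts near $(1,1)$. Since $x\ge e^{ns}$, the time $t$ tends to a finite limit $T$ while $x\to\infty$. Thus $T$ is the maximal time. Finally, $x^{-1}\to0$ and $\frac d{dt}x^{-1}=-(n+pq)\to-n$, so $x^{-1}/(T-t)\to n$. ∎

## 4. Proof of Theorem 1

Let $g_t$ be the solution given by Lemma 2. Since $g_0$ and $g_{\rm can}$ are left-invariant and can be made arbitrarily close at $e$, they can be made arbitrarily close in $C^\infty$.

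**The limit group.** For $\varepsilon\neq0$ put
$$\delta_\varepsilon=\pi_0+\varepsilon\pi_1+\varepsilon^2\pi_2,\qquad [X,Y]_\varepsilon=\delta_\varepsilon^{-1}[\delta_\varepsilon X,\delta_\varepsilon Y].$$
By (3), $[\mathfrak g_i,\mathfrak g_j]\subset\bigoplus_{k\le i+j}\mathfrak g_k$. So $[\cdot,\cdot]_\varepsilon$ is polynomial in $\varepsilon$, and its value at $\varepsilon=0$ is the graded Lie bracket
$$[X,Y]_0=\pi_{i+j}[X,Y]\qquad(X\in\mathfrak g_i,\ Y\in\mathfrak g_j),$$
where $\pi_k=0$ for $k>2$. For this bracket, $\mathfrak g_0=\mathfrak{sl}_n(\mathbb C)$ is a subalgebra, $\mathfrak n=\mathfrak g_1+\mathfrak g_2$ is an ideal, $H$ is central, and
$$\left[\begin{pmatrix}0&u\\v&0\end{pmatrix},\begin{pmatrix}0&\tilde u\\\tilde v&0\end{pmatrix}\right]_0=(v\tilde u-\tilde vu)\,H.$$
Thus $\mathfrak n$ is the Heisenberg algebra. The simply connected group of $[\cdot,\cdot]_0$ is $\bar G=S\ltimes\mathrm H_{2n+1}(\mathbb C)$, where $S=\mathrm{SL}_n(\mathbb C)$. We identify $S\times\mathfrak n$ with $\bar G$ by the biholomorphism $(A,X)\mapsto A\exp_{\bar G}X$.

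**The embeddings.** Regard $S$ also as the closed subgroup of $G$ with Lie algebra $\mathfrak g_0$. Put
$$\varepsilon=\varepsilon(t)=\sqrt{z/x}=(pq)^{1/4},$$
which decreases to $0$ by Lemma 2. Define
$$\boxed{\ \varphi_t(A,X)=A\exp_G(\delta_\varepsilon X).\ }$$

Since $\mathfrak n$ is a complement to $\mathfrak g_0$, the map $X\mapsto S\exp_GX$ parametrises a chart of $S\backslash G$ on a small open ball $V\subset\mathfrak n$ centred at $0$. Hence $\varphi_t$ is injective on
$$U_t=S\times\delta_\varepsilon^{-1}V.$$
An injective holomorphic map between complex manifolds of equal dimension is a biholomorphism onto an open set. Also $\varphi_t(e)=e$, and the sets $U_t$ increase to $\bar G$.

**Convergence.** In any Lie group, the left Maurer–Cartan form pulls back under $(A,X)\mapsto A\exp X$ to
$$e^{-\operatorname{ad}X}(A^{-1}dA)+\int_0^1e^{-r\operatorname{ad}X}(dX)\,dr.\tag{9}$$
Let $\omega_\varepsilon$ be the $\mathfrak g$-valued $1$-form on $S\times\mathfrak n$ given by (9) with $\operatorname{ad}X$ replaced by $[X,\cdot]_\varepsilon$. It is jointly holomorphic in $(\varepsilon,A,X)\in\mathbb C\times S\times\mathfrak n$, and $\omega_0$ is the Maurer–Cartan form of $\bar G$.

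We have $\operatorname{ad}(\delta_\varepsilon X)=\delta_\varepsilon\circ[X,\cdot]_\varepsilon\circ\delta_\varepsilon^{-1}$, and $\delta_\varepsilon$ fixes the $\mathfrak g_0$-valued form $A^{-1}dA$. So by (9), $\varphi_t$ pulls back the Maurer–Cartan form of $G$ to $\delta_\varepsilon\omega_\varepsilon$. Since $\varepsilon^2/z=1/x$ and $\varepsilon^4/y=q/x$, we obtain the exact formula
$$\frac{\varphi_t^*g_t}{T-t}=\frac{|\pi_0\omega_\varepsilon|^2+|\pi_1\omega_\varepsilon|^2+q\,|\pi_2\omega_\varepsilon|^2}{(T-t)\,x}.$$
By Lemma 2, as $t\to T$ this converges smoothly on compact sets to
$$\bar g=n\big(|\pi_0\omega_0|^2+|\pi_1\omega_0|^2+q_*|\pi_2\omega_0|^2\big).$$
This is a left-invariant Hermitian metric on $\bar G$, because $q_*>0$.

**The limit is a soliton.** By (7),
$$P_{g_t}=\dot hh^{-1}=x\Big((n+pq)\,\pi_0+\tfrac{n+1}n(n-1+p)\,\pi_1+(n+1)q\,\pi_2\Big).$$
This commutes with $(d\varphi_t)_e=\delta_\varepsilon$. So at $e$, the operator representing $\Theta$ for the metric $(T-t)^{-1}\varphi_t^*g_t$ is $(T-t)P_{g_t}$. Letting $t\to T$ and using Lemma 2 gives
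$$P_{\bar g}=\pi_0+\frac{n^2-1}{n^2}\pi_1+\frac{n^2-2}{n^2}\pi_2=\mathrm{Id}-\frac1{n^2}(\pi_1+2\pi_2).$$
The operator $\pi_1+2\pi_2$ is $\bar g$-self-adjoint, and it is a derivation because $[\cdot,\cdot]_0$ is graded. So (2) holds with $D=-(\pi_1+2\pi_2)/(2n^2)$, and $\bar g$ is a shrinking soliton. ∎

In particular, Ustinovskiy's conjecture fails: since $y/x\to0$, no rescaling of $g_t$ converges to a metric on $G$.

## 5. Addendum: two solitons on a perfect group

Following [S], a left-invariant metric is a *semi-algebraic soliton* if $P_g=\lambda\,\mathrm{Id}+D+D^*$ for some $\lambda\in\mathbb R$ and some derivation $D$. It is *algebraic* if $P_g-\lambda\,\mathrm{Id}$ is a derivation for some $\lambda\in\mathbb R$. Stanfield's examples for the next theorem can be checked quickly by writing them with dual numbers.

**Theorem** (Stanfield [S, Theorem 1.5]). *There are perfect complex Lie groups with two non-homothetic left-invariant semi-algebraic solitons, only one of which is algebraic.*

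*Proof.* Give $\mathfrak h=\mathfrak{sl}_m(\mathbb C)$, $m\ge2$, the inner product $m\langle\cdot,\cdot\rangle$, for which $P=\mathrm{Id}$ by (5). Let $(Z_a)$ be a unitary basis. The Lie algebra $\mathfrak h\otimes\mathbb C[\eta]/(\eta^2)$ is perfect, with radical $\eta\mathfrak h$. We work on its simply connected group.

For $\beta\in\{0,1\}$ put $\xi=1+\beta\eta$, and declare the basis $(\xi Z_a,\eta Z_a)$ unitary. We have $\xi^2=\xi+\beta\eta$, $\xi\eta=\eta$ and $\eta^2=0$. Relative to $\xi\mathfrak h\oplus\eta\mathfrak h$, the operator in (1) and the derivation $D=\eta\,\partial_\eta$ are therefore
$$P=\begin{pmatrix}1&\beta\\ \beta&2+\beta^2\end{pmatrix},\qquad D=\begin{pmatrix}0&0\\ \beta&1\end{pmatrix}.$$

For $\beta=0$ we get $P=\mathrm{Id}+D$ with $D=D^*$, an algebraic soliton. For $\beta=1$ we get $P=\mathrm{Id}+D+D^*$, a semi-algebraic soliton. The latter is not algebraic, because every derivation preserves the radical and no $P-\lambda\,\mathrm{Id}$ does.

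Finally, a homothety of Hermitian manifolds (a biholomorphism that scales the metric by a constant) scales the spectrum of $P$. The two spectra, $\{1,2\}$ and $\{2-\sqrt2,\,2+\sqrt2\}$, are not proportional. ∎
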